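# Dynamics of localized waves in weak 1D random potentials: exact theory of the coherent forward scattering peak for any ratio of localization length to mean free path

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plane wave launched in a localizing medium develops a coherent forward scattering (CFS) peak in momentum space. Existing analytical theories assume that the localization length $\xi$ is much larger than the scattering mean free path $\ell_s$, and then give a contrast of one. This assumption fails for short-range 1D disorder. We solve the weakly disordered 1D problem for every ratio $r=\xi/\ell_s$. The Laplace transform of the forward momentum distribution is obtained exactly, and the stationary line shape reduces to one integral of digamma functions. For $\delta$-correlated disorder the on-shell contrast is $0.424$, which explains the value $0.42$ found numerically by Lee, Grémaud and Miniatura. For a plane wave, the peak stays strictly below twice the incoherent background at every finite $r$. The long-time tail, however, is independent of $r$: the contrast falls short of its final value by $2\tau_H/t$, with $\tau_H$ the Heisenberg time.

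## I. INTRODUCTION

Interference in a disordered medium leaves two marks on the momentum distribution of a wave launched at $k_0$. The coherent backscattering (CBS) peak at $-k_0$ appears after a few collisions [1]. The CFS peak at $+k_0$ grows when Anderson localization sets in [2]. The latter has been studied in two dimensions and in critical systems [3] and in the kicked rotor [4], and it has been observed with cold atoms in a shaken lattice [5].

The strictly 1D problem was examined by Lee, Grémaud and Miniatura (LGM) [6]. For $\xi\gg\ell_s$, they argued that the Fourier amplitudes of localized states are Gaussian, so that the stationary contrast is one. They found numerically that the line shape then follows Gogolin's density correlator [7]. By decoupling eigenfunctions from eigenvalues and fitting the level correlations, they obtained the law $1-2\tau_H/t$. For thick wires, the nonlinear $\sigma$-model gives the contrast at all times, in the unitary class [8] and in all three Wigner–Dyson classes [9].

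All these analytical results require $\xi\gg\ell_s$. A 1D potential with short-range correlations has $\xi=2\ell_s$ however weak it is. In that case LGM measured an on-shell contrast of $0.42$, and they found $0.5$ for $\xi/\ell_s$ between $2.4$ and $2.5$. To our knowledge, neither these numbers nor the dynamics at finite $\xi/\ell_s$ has been derived.

Here we treat arbitrary $r=\xi/\ell_s\ge1$. Our results are the following.

- The Laplace transform in time of the forward momentum distribution is given exactly by Eq. (11).
- The stationary line shape is the single integral (21), valid at all energies and momenta near the shell.
- The on-shell contrast is given by Eq. (23). It equals $0.424$ at $r=2$ and $0.49$ at $r=2.45$, with no adjustable parameter.
- The plane-wave contrast increases strictly with $r$ and is always below one, Eq. (26).
- The tail $-2\tau_H/t$ has the same coefficient for every $r$ and every energy. It is established in the Laplace sense, Eqs. (30) and (31).

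The method is Berezinskii's [10], written in terms of reflection amplitudes. Momentum-space observables involve two Green's functions with four distinct end points, whereas density correlators involve two. The case of three distinct points was treated in Ref. [11].

Section II defines the model and solves it. Section III extracts the stationary peak, and Section IV the approach to it.

## II. MODEL HAMILTONIAN AND EXACT MOMENTUM DISTRIBUTION

### A. Weak-disorder Hamiltonian

Consider a particle of velocity $v$ in a Gaussian potential with zero mean and power spectrum $\tilde C(k)$. We assume that $k_0\ell_s\gg1$ and that the correlation length is much smaller than $\ell_s$. Then

$$\frac1\xi=\frac{\tilde C(2k_0)}{\hbar^2v^2},\qquad r=\frac{\xi}{\ell_s}=1+\frac{\tilde C(0)}{\tilde C(2k_0)} .$$

As in Ref. [6], $\xi$ is the decay length of the typical intensity, and $\tau_H=2\xi/v$. A $\delta$-correlated potential has $r=2$.

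We set $\hbar=v=\xi=1$, so that $\tau_H=2$, and measure energies from that of the incident wave. The right- and left-moving envelopes $(\psi_R,\psi_L)$ obey the standard weak-disorder Hamiltonian [12]

$$H=-i\sigma_z\partial_x+U(x)+\eta(x)\sigma_++\eta^*(x)\sigma_- . \tag{1}$$

Here $U$ is a real white noise of strength $r-1$, and $\eta$ is an independent circular complex white noise with $\overline{\eta(x)\eta^*(x')}=\delta(x-x')$. Both are understood as limits of smooth functions. Equation (1) is the only approximation in this paper.

### B. Energy-resolved momentum distribution

Let $G(x,y)$ be the $RR$ element of $(E+i\epsilon-H)^{-1}$, and put $s=4\epsilon$. For a final momentum $k=k_0+p$ and a system of length $L$, define

$$F=\iint dx\,dy\,e^{-ipx}G(x,y),\qquad S_E(p,s)=\lim_{L\to\infty}\frac{\overline{|F|^2}-|\overline F|^2}{L}. \tag{2}$$

By Parseval's theorem, the diffuse momentum distribution is

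$$n_D(k,t)=\int\frac{dE}{2\pi}\,n_E(p,t),\qquad \int_0^\infty dt\,e^{-st/\tau_H}n_E(p,t)=S_E(p,s). \tag{3}$$

Its stationary part is the usual diagonal sum over localized states,

$$n^S_E(p)=\lim_{s\to0}\frac s2S_E=\lim_{L\to\infty}\frac{2\pi}{L}\overline{\sum_n\delta(E-\varepsilon_n)|\varphi_n(k)|^2|\varphi_n(k_0)|^2}. \tag{4}$$

A prime will mean that $E$ is replaced by $E'=E-p$. With $\lambda=r/2-iE$, the spectral function is $\mathcal A=2\,\mathrm{Re}(1/\lambda)$, and the incoherent background of Ref. [6] is $n^I_E=\mathcal A\mathcal A'/2$.

The stationary contrast is $C_E(p)=n^S_E/n^I_E-1$. In particular $1+C_E(0)=\overline{I^2}$, where $I$ is the momentum-space intensity of an eigenstate divided by its mean.

### C. Relation to the reflection amplitudes

Take the solution of $H\psi=(E+i\epsilon)\psi$ that decays at $-\infty$. Set $\rho=\psi_R/\psi_L$ and $T(y,x)=\psi_L(y)/\psi_L(x)$ for $y<x$. Then $|\rho|<1$ and

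$$\partial_x(T^j\rho^m)=T^j\big[i(2m+j)(E+i\epsilon-U)\rho^m-i\eta\,m\rho^{m-1}-i\eta^*(m+j)\rho^{m+1}\big]. \tag{5}$$

The factors $T$ may have different starting points $y$.

The solution that decays at $+\infty$ similarly defines $\tilde\rho=\psi_L/\psi_R$ and $\tilde T(x,y)=\psi_R(y)/\psi_R(x)$ for $y>x$. These are statistical mirror images of $\rho$ and $T$. For any cut $c$ between $x$ and $y$, the Wronskian formula gives

$$iG(x,y)=\frac{1}{1-\rho(c)\tilde\rho(c)}\times\begin{cases}T(y,c)\,\tilde T(c,x),&y<x,\\ \rho(x)\,T(x,c)\,\tilde T(c,y)\,\tilde\rho(y),&x<y.\end{cases} \tag{6}$$

The two sides of the cut are independent. On the left, the replacement $\eta\to e^{i\theta}\eta$ preserves the disorder statistics, multiplies $\rho$ by $e^{i\theta}$ and leaves $T$ unchanged. An average therefore vanishes unless it contains equally many factors $\rho$ and $\rho^*$. The same holds on the right.

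Averaging Eq. (5) over the white noises shows that $Z_{m,m'}=\overline{T^j\rho^m(T^{j'}\rho^{m'})^*}$ obeys

$$\partial_xZ_{m,m'}=mm'Z_{m-1,m'-1}+(m+j)(m'+j')Z_{m+1,m'+1}-\Gamma Z_{m,m'}, \tag{7}$$

$$\Gamma=m^2+mj+\tfrac j2+m'^2+m'j'+\tfrac{j'}2+\tfrac{r-1}{2}b^2-iEb+\tfrac s4(2m+j+2m'+j'),$$

where $b=2m+j-2m'-j'$. (On summation indices, primes are mere labels.) For $j=j'=0$, the stationary moments $R_m=\overline{|\rho|^{2m}}$ solve $m(R_{m+1}-2R_m+R_{m-1})=sR_m$ with $R_0=1$. Berezinskii's solution is [10]

$$R_m=s\int_0^\infty d\vartheta\,e^{-s\vartheta}\Big(\frac{\vartheta}{1+\vartheta}\Big)^m . \tag{8}$$

Thus $1/(1-|\rho|^2)$ has finite moments of all orders. The flux $|\psi_L|^2-|\psi_R|^2$ grows at least as $e^{2\epsilon x}$, so $|T(y,x)|^2\le e^{-2\epsilon(x-y)}/(1-|\rho(y)|^2)$. All the moment sequences below therefore decay faster than any power of $m$.

### D. Solution at all times

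Write $(D_\pm g)_m=g_m-g_{m\pm1}$ and introduce four tridiagonal operators:

$$\begin{aligned}
M_+&=m^2D_-+m(m+1)D_++s(m+\tfrac14), &&m\ge0,\\
M_-&=m(m-1)D_-+m^2D_++s(m-\tfrac14), &&m\ge1,\\
N_1&=m^2D_-+(m+1)^2D_++s(m+\tfrac12), &&m\ge0,\\
N_0&=m(m-1)D_-+m(m+1)D_++sm, &&m\ge1 .
\end{aligned} \tag{9}$$

Define

$$X=(M_++\lambda)^{-1}R,\qquad Y=(M_-+\lambda^*)^{-1}R,\qquad \kappa=2r-1-i(E+E'). \tag{10}$$

Let $Y^+_m=Y_{m+1}$, and let $[g,h]=\sum_mg_mh_m$, summed over the range of the operator involved. We now show that

$$\boxed{\begin{aligned}
S_E(p,s)={}&4[\mathrm{Re}X,N_1^{-1}\mathrm{Re}X']+4[\mathrm{Re}Y^+,N_1^{-1}\mathrm{Re}Y'^+]\\
&+2\,\mathrm{Re}\,[X+Y'^*,(N_0+\kappa)^{-1}(X'+Y^*)]\\
&+2\,\mathrm{Re}\,[X+Y',(N_0-ip)^{-1}(X'+Y)^*]-\frac{4\,\mathrm{Re}X_0\,\mathrm{Re}X_0'}{r+s/2}.
\end{aligned}} \tag{11}$$

*One end point.* Integrating the left factors in Eq. (6) over their end point gives

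$$\alpha=\int_{-\infty}^cT(y,c)\,dy,\qquad \beta=\int_{-\infty}^ce^{ip(c-x)}\rho(x)T(x,c)\,dx .$$

As functions of $c$, both evolve like $T$. They have the sources $1$ and $\rho$ respectively, and $\beta$ has the extra term $ip\beta$. The stationary form of Eq. (7) with $(j,j')=(1,0)$ gives

$$\overline{\alpha|\rho|^{2m}}=X_m,\qquad \overline{\beta\rho^{m-1}\rho^{*m}}=Y'_m .$$

On the right, the amplitudes $\tilde\alpha=\int_c^\infty e^{-ip(x-c)}\tilde T\,dx$ and $\tilde\beta=\int_c^\infty\tilde\rho\,\tilde T\,dy$ give $X'_m$ and $Y_m$ in the same way. The part of $iF$ whose end points straddle the cut is $e^{-ipc}(\alpha\tilde\alpha+\beta\tilde\beta)\sum_m(\rho\tilde\rho)^m$.

*Overlapping intervals.* In $|F|^2$, the intervals spanned by $G$ and $G^*$ either overlap or are disjoint. If they overlap, place the cut at the nearer of the two right end points. For that end point, $\tilde\alpha$ is replaced by $1$ or $\tilde\beta$ by $\tilde\rho$.

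On the left, Eq. (7) with $j=j'=1$ gives

$$\begin{aligned}
\overline{|\alpha|^2|\rho|^{2m}}&=(N_1^{-1}\,2\mathrm{Re}X)_m,\\
\overline{|\beta|^2|\rho|^{2m}}&=(N_1^{-1}\,2\mathrm{Re}Y'^+)_m,\\
\overline{\alpha\beta^*\rho^m\rho^{*m-1}}&=\big((N_0+\kappa)^{-1}(X+Y'^*)\big)_m .
\end{aligned}$$

The matching right factors are $2\mathrm{Re}X'_m$, $2\mathrm{Re}Y^+_m$ and $X'_m+Y^*_m$. Since $N_0$ and $N_1$ are symmetric, summing over $m$ yields the first three terms of Eq. (11). The last term subtracts the same configurations evaluated with $\overline G\,\overline{G}^*$, where $i\overline G=e^{-(\lambda+\epsilon)(x-y)}$ for $x>y$ and vanishes otherwise.

*Disjoint intervals.* Let $G$ end at $x_2$ and let $G^*$ begin at $x_3=x_2+d$. Cut each at its inner end point. For the slab between them, expand

$$\rho(x_3)^{m'}=\sum_mP_{m'm}\,\rho(x_2)^m,\qquad \tilde\rho(x_2)^m=\sum_{m'}\tilde P_{mm'}\,\tilde\rho(x_3)^{m'} .$$

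The Wronskian is constant, so $\ln(1-\rho\tilde\rho)$ changes across the slab by $\ln T(x_2,x_3)-\ln\tilde T(x_2,x_3)$. For a given slab, the first term depends only on $\rho(x_2)$ and the second only on $\tilde\rho(x_3)$. Comparing the mixed powers gives $\tilde P_{mm'}/m=P_{m'm}/m'$ for $m,m'\ge1$.

Phase averaging on the two outer sides leaves the slab factor

$$\overline{\tilde P_{mm'}P^*_{m'm}}=\frac m{m'}\overline{|P_{m'm}|^2}=\big(e^{-dN_0}\big)_{m'm}.$$

The last equality holds because $\overline{|P_{m'm}|^2}$ is the propagator of Eq. (7) with $j=j'=0$, whose generator is $-mN_0m^{-1}$.

The outer averages are $X_m+Y'_m$ and $(X'_{m'}+Y_{m'})^*$, and the phase is $e^{ipd}$. Integrating over $d$ and adding the opposite ordering gives the fourth term of Eq. (11). The remaining term $m=m'=0$ equals $\overline G\,\overline G^*$ and drops out of the variance. This completes the derivation.

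## III. STATIONARY MOMENTUM DISTRIBUTION

### A. Continuum limit and its error

As $s\to0$, the sums in Eq. (11) are dominated by $m\sim1/s$. Section IV requires control of the error up to order $s^0$, so we estimate it here. All norms are $\ell^2$ norms.

*Stability.* We use the Hardy–Copson inequality [13],

$$\sum_{n\ge1}n^2|g_n-g_{n+1}|^2\ge\tfrac14\sum_{n\ge1}|g_n|^2 .$$

Summation by parts then gives $N_0,N_1\ge\frac14$. It also gives

$$\mathrm{Re}[g^*,M_+g]\ge\sum_m(m+1)(m+\tfrac12)|D_+g|_m^2-\tfrac12\|g\|^2 ,$$

and the same bound for $M_-$ with the weight $m(m+\frac12)$. Since $\mathrm{Re}\,\lambda\ge\frac12$, every inverse in Eqs. (10) and (11) has norm at most $8$, uniformly in $s$.

*Consistency.* Put $w=sm$ and $\hat g_m=g(sm)$. Let $\mathcal K$ be the class of functions with two properties, for every $j\ge0$:

- $(w\partial_w)^j[g-g(0)]=O(w^{3/5})$ as $w\to0$;
- $(w\partial_w)^jg$ decays faster than any power as $w\to\infty$.

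For $g\in\mathcal K$ we have $\|\hat g\|=O(s^{-1/2})$. Taylor's formula gives

$$M_\pm\hat g=\widehat{\mathcal Mg}+O(s^{1/2}),\qquad N_{0,1}\,\hat g=\widehat{\mathcal Ng}+O(s^{1/2}), \tag{12}$$

with $\mathcal M=w-(w\partial_w)^2$ and $\mathcal N=w-\partial_ww^2\partial_w$. Indeed, the residual is $O(s^{3/5})$ for $m\le1$ and $O\big(s\,w^{-2/5}(1+w)^{-2}\big)$ for $m\ge2$. Its squares therefore sum to $O(s)$.

*Sources.* The function $\mathcal R(w)=\int_0^\infty e^{-a-w/a}da=2\sqrt w\,K_1(2\sqrt w)$ belongs to $\mathcal K$. Equation (8) reads $R_m=\int_0^\infty e^{-a}(1+s/a)^{-m}da$. Since $s/(a+s)\le\ln(1+s/a)\le s/a$, we have $\hat{\mathcal R}\le R\le e^s\hat{\mathcal R}$. Hence $R=\hat{\mathcal R}+O(s^{1/2})$.

The bounded solution $\chi=(\mathcal M+\lambda)^{-1}\mathcal R$ has $\chi(0)=1/\lambda$. It belongs to $\mathcal K$ because the regular homogeneous solution behaves as $w^{\sqrt\lambda}$, with $\mathrm{Re}\sqrt\lambda\ge1/\sqrt2>3/5$. Stability and consistency now give

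$$X=\hat\chi+O(s^{1/2}),\qquad Y=\hat\chi^*+O(s^{1/2}). \tag{13}$$

Errors of this size change Eq. (11) by $O(1)$.

*Bilinear forms.* The regular homogeneous solution of $\mathcal N+\kappa$ has the exponent $(\sqrt{1+4\kappa}-1)/2$. For $\mathrm{Re}\,\kappa\ge1$, its real part is at least $(\sqrt5-1)/2>3/5$. For $\kappa=0$, that solution is a constant plus $O(w)$.

Consequently, for $g\in\mathcal K$, the function $(\mathcal N+\kappa)^{-1}g$ is in $\mathcal K$ in two cases: if $\mathrm{Re}\,\kappa\ge1$, or if $\kappa=0$ and $g(0)=0$. In both cases, for $h\in\mathcal K$ and $N=N_0$ or $N_1$,

$$[\hat h,(N+\kappa)^{-1}\hat g]=\frac1s\int_0^\infty h\,(\mathcal N+\kappa)^{-1}g\,dw+O(1). \tag{14}$$

Here we used Eq. (12), and the fact that the error of a Riemann sum is bounded by the total variation of the integrand.

In all other cases with $\mathrm{Re}\,\kappa\ge0$, Eq. (14) holds with error $o(1/s)$. To see this, note that it holds for $g=(\mathcal N+\kappa)\phi$ with $\phi$ smooth and compactly supported in $(0,\infty)$. Such $g$ are dense in $L^2(dw)$, because $\mathcal N$ is unitarily equivalent to a Schrödinger operator on the line with a nonnegative potential, Eq. (15). The uniform bound on the inverses extends the limit to all $g\in\mathcal K$.

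### B. Line shape

Set $z=2\sqrt w$, $\mathcal L=-(z\partial_z)^2+z^2$ and $(f,g)=\int_0^\infty fg\,dz/z$. Then

$$\mathcal M=\tfrac14\mathcal L,\qquad \mathcal N=\tfrac14z^{-1}(\mathcal L+1)z,\qquad \chi=4f_\nu, \tag{15}$$

where $f_\nu=(\mathcal L+\nu^2)^{-1}zK_1(z)$ and $\nu^2=2r-4iE$, with $\mathrm{Re}\,\nu>0$. The integral in Eq. (14) equals $2\Lambda(h,g;1+4\kappa)$, where

$$\Lambda(h,g;\mu^2)=\big(zh,(\mathcal L+\mu^2)^{-1}zg\big). \tag{16}$$

The Kontorovich–Lebedev transform diagonalizes $\mathcal L$. Its eigenfunctions are $K_{iu}(z)$, with eigenvalues $u^2$ and spectral measure $(2/\pi^2)\,u\sinh\pi u\,du$. We need the standard integral (Ref. [14], 6.576.4)

$$\int_0^\infty z^{a-1}K_\mu K_{\mu'}\,dz=\frac{2^{a-3}}{\Gamma(a)}\prod_{\pm,\pm}\Gamma\Big(\frac{a\pm\mu\pm\mu'}2\Big).$$

For $a\to1^+$ it gives

$$zK_1(z)=\int_0^\infty u\coth\frac{\pi u}2\,K_{iu}(z)\,du,\qquad (K_{iu},zK_{iu'})=\frac{\pi^2/2}{\cosh\pi u+\cosh\pi u'} . \tag{17}$$

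It follows that

$$(K_{iu},zf_\nu)=\frac{\pi^2}{2}\int_0^\infty\frac{u'\,du'}{u'^2+\nu^2}\,\frac{\coth(\pi u'/2)}{\cosh\pi u+\cosh\pi u'} . \tag{18}$$

The last fraction equals $1/[2\cosh^2(\pi u/2)]$ times

$$\coth\frac{\pi u'}2-\frac12\sum_\pm\tanh\frac{\pi(u'\pm u)}2=\frac2\pi\int_0^\infty\sin(u'a)\,\frac{\cosh a-\cos ua}{\sinh a}\,da ,$$

where the integral is understood in the Abel sense. The $u'$ integration then produces $e^{-\nu a}$. We obtain $(K_{iu},zf_\nu)=\pi^2B/[4\cosh^2(\pi u/2)]$, where

$$\begin{aligned}
B(u)&=\int_0^\infty e^{-\nu a}\,\frac{\cosh a-\cos ua}{\sinh a}\,da\\
&=\frac12\Big[\psi\Big(\frac{\nu+1+iu}2\Big)+\psi\Big(\frac{\nu+1-iu}2\Big)\Big]-\psi\Big(\frac\nu2\Big)-\frac1\nu ,
\end{aligned} \tag{19}$$

and $\psi$ is the digamma function. Therefore

$$\Lambda(f_\nu,f_{\nu'};\mu^2)=\Big\langle\frac{BB'}{u^2+\mu^2}\Big\rangle,\qquad \langle\,\cdot\,\rangle=\frac{\pi^2}4\int_0^\infty du\,\frac{u\sinh(\pi u/2)}{\cosh^3(\pi u/2)}\,(\,\cdot\,). \tag{20}$$

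Inserting this in Eqs. (11) and (4) gives the stationary line shape:

$$\boxed{1+C_E(p)=\frac{64}{\mathcal A\mathcal A'}\,\mathrm{Re}\left\langle\frac{4\,\mathrm{Re}B\;\mathrm{Re}B'}{u^2+1}+\frac{(B+B'^*)^2}{u^2+1-4ip}+\frac{(B+B')^2}{u^2+8r-3-4i(E+E')}\right\rangle .} \tag{21}$$

The stationary distribution is even in $k$ by time-reversal symmetry, so Eq. (21) also describes the CBS peak.

For large $\nu$, Eq. (19) gives

$$B=\frac{1+u^2}{2\nu^2}-\frac{(1+u^2)^2}{4\nu^4}+\dots$$

Integration by parts gives $\langle1+u^2\rangle=1$ and $\langle(1+u^2)^2\rangle=8/3$. As $r\to\infty$, the first term of Eq. (21) tends to one and the third vanishes. This leaves

$$C_E(p)\to\Big\langle\frac{(1+u^2)^3}{(1+u^2)^2+16p^2}\Big\rangle,$$

which is the Fourier transform of Gogolin's correlator, as LGM observed numerically.

At the next order, with the reduced detuning $\delta=2E/r$ held fixed,

$$C_E(0)=1+\frac{4}{3r}\,\frac{5\delta^2-7}{(1+\delta^2)(4+\delta^2)}+O(r^{-2}). \tag{22}$$

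At large $r$, the contrast is thus $1-7/(3r)$ on shell, and it exceeds one for $\delta^2>7/5$.

### C. On-shell peak height

At $E=p=0$, the index $\nu=\sqrt{2r}$ is real, and $1+C_0=\nu^4[8\Lambda(f_\nu,f_\nu;1)+4\Lambda(f_\nu,f_\nu;8r-3)]$. The first term can be summed explicitly.

Since $\mathcal L+1=z^2(1-\partial_z^2-z^{-1}\partial_z+z^{-2})$, we use the Hankel transform of order one. Put

$$W=q\int_0^\infty f_\nu(z)J_1(qz)\,dz,\qquad e^\sigma=1+q^2,\qquad y=1-e^{-\sigma}.$$

The Hankel–Parseval identity gives

$$\Lambda(f_\nu,f_\nu;1)=\frac12\int_0^\infty\frac{W^2\,d\sigma}{e^\sigma-1}.$$

By Bessel's equation, $\mathcal L$ acts on the kernel $qzJ_1(qz)$ as $-4y\,\partial_\sigma^2$. The transform of $zK_1$ is $y$. Hence $W$ is the bounded solution of

$$-4\partial_\sigma^2W+\nu^2W+\frac{\nu^2W}{e^\sigma-1}=1,\qquad W(0)=0 .$$

Consider the functions $W_n=y\,e^{-\nu\sigma/2}\,{}_2F_1(1-n,n+1+\nu;2;y)$ with $n\ge1$. They satisfy $(-4\partial_\sigma^2+\nu^2)W_n=4n(n+\nu)W_n/(e^\sigma-1)$. Their polynomial factors are Jacobi polynomials, so they form a complete orthogonal set for the weight $1/(e^\sigma-1)$. The Jacobi norm and the Chu–Vandermonde sum give

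$$\int_0^\infty\frac{W_n^2\,d\sigma}{e^\sigma-1}=\frac1{n(n+\nu)(2n+\nu)},\qquad \int_0^\infty W_n\,d\sigma=\frac{4(-1)^{n-1}}{\nu(2n+\nu)} .$$

Multiplying the equation for $W$ by $W_n$ and integrating shows that the weighted overlap of $W$ with $W_n$ is $(2n+\nu)^{-2}\int W_n\,d\sigma$. Parseval's identity then yields

$$\boxed{\overline{I^2}=1+C_0=64\nu^2\sum_{n\ge1}\frac{n(n+\nu)}{(2n+\nu)^5}+4\nu^4\Big\langle\frac{B^2}{u^2+8r-3}\Big\rangle .} \tag{23}$$

For $\delta$-correlated disorder, $\nu=2$ and $B=\mathrm{Re}\,\psi(\frac32+\frac{iu}2)+\gamma-\frac12$, where $\gamma$ is Euler's constant. Then

$$\overline{I^2}=8[\zeta(3)-\zeta(5)]+64\Big\langle\frac{B^2}{u^2+13}\Big\rangle=1.3210+0.1026\approx1.424 . \tag{24}$$

The integrand is even, analytic in a strip and exponentially decaying, so the trapezoidal rule with step $1/2$ suffices for the digits shown. LGM obtained $1.42$ by diagonalization.

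At $r=2.45$, Eq. (23) gives $1.397+0.088\approx1.49$. LGM report $1.5$ for $r$ between $2.4$ and $2.5$.

### D. Peak height for a plane wave

An incident plane wave populates all energies. Its contrast is defined by $1+C_{\rm pw}=\int n^S_E(0)\,dE\big/\int n^I_E(0)\,dE$.

At $p=0$, the third term of Eq. (21) contributes to $n_E^S$ the real part of a function that is analytic for $\mathrm{Im}\,E>0$ and decays as $E^{-3}$. It therefore integrates to zero. The other two terms are equal.

Write $f_\nu=\int_0^\infty e^{-\nu^2d}\phi_d\,dd$, with $\phi_d=e^{-d\mathcal L}zK_1$. Parseval's theorem in $E$ gives

$$1+C_{\rm pw}=2\int_0^\infty e^{-a}\,\Phi\Big(\frac a{4r}\Big)da,\qquad \Phi(d)=4\Lambda(\phi_d,\phi_d;1),\qquad \Phi(0)=1. \tag{25}$$

The kernels of $e^{-d\mathcal L}$ and $(\mathcal L+1)^{-1}$ are positive, and $\mathcal L(zK_1)=2z^2K_0>0$. Thus $\phi_d$ is positive and strictly decreasing in $d$, and so is $\Phi$. We conclude that

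$$C_{\rm pw}<1\quad\text{and}\quad \frac{dC_{\rm pw}}{dr}>0\qquad\text{for all finite } r\ge1 . \tag{26}$$

In the Hankel representation, $\Phi=2\int_0^1W^2dy/y$, where now $\partial_dW=4y\,\partial_\sigma^2W$ and $W=y$ at $d=0$. This gives $W=y-4y(1-y)d+8y(1-y)(3-4y)d^2+\dots$, so that $\Phi=1-\frac83d+8d^2+\dots$ and

$$C_{\rm pw}=1-\frac4{3r}+\frac2{r^2}+O(r^{-3}). \tag{27}$$

## IV. TIME DEPENDENCE OF THE PEAK HEIGHT

### A. Origin of the logarithm

We set $p=0$ and evaluate Eq. (11) up to terms that stay bounded as $s\to0$. The last term is bounded. The third term is $\mathrm{const}/s+O(1)$ by Eq. (14), since $\mathrm{Re}\,\kappa\ge1$.

For the other three terms, write $2\,\mathrm{Re}\,\chi=\mathcal A\mathcal R+h$, where $h\in\mathcal K$ and $h(0)=0$. By Eq. (13), up to errors of norm $O(s^{1/2})$,

$$2\,\mathrm{Re}X=\mathcal AR+\hat h,\qquad 2\,\mathrm{Re}Y^+=\mathcal AR^++\hat h,\qquad X+Y=\mathcal AR+\hat h ,$$

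where $R^+_m=R_{m+1}$. In any term that contains $\hat h$, we can let the inverse operator act on $\hat h$. Equation (14) shows that such a term is $\mathrm{const}/s+O(1)$. Hence

$$S_E(0,s)=\mathcal A^2\Big\{[R,N_1^{-1}R]+[R^+,N_1^{-1}R^+]+2[R,N_0^{-1}R]\Big\}+\frac{\rm const}s+O(1). \tag{28}$$

The expression in braces depends on neither $r$ nor $E$. We evaluate it with two identities.

First, let $Q=R-R^+$. The recursion for $R$ gives $N_1Q=\frac s2(R+R^+)$, which expresses particle conservation [10]. The first two terms in braces are then

$$\tfrac12[R+R^+,N_1^{-1}(R+R^+)]+\tfrac12[Q,N_1^{-1}Q]=\frac1s\sum_{m\ge0}(R_m^2-R_{m+1}^2)+O(1)=\frac1s+O(1).$$

The $Q$ term is at most $2$, because $Q_m\ge0$ and $\sum_mQ_m=1$.

Second, differentiate the recursion for $R$ with respect to $s$. This gives $N_0(\partial_sR_m/m)=-R_m$. Summing the Wronskian of $R$ and $\partial_sR$ over $m\ge1$ gives $\sum_mR_m^2/m=-\partial_sR_1$. A similar Wronskian argument is used for the $\sigma$-model in Ref. [9]. By Eq. (8), $R_1=\int_0^\infty e^{-s\vartheta}(1+\vartheta)^{-2}d\vartheta$, so

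$$2[R,N_0^{-1}R]=\partial_s^2R_1=\int_0^\infty\frac{\vartheta^2e^{-s\vartheta}}{(1+\vartheta)^2}\,d\vartheta=\frac1s+2\ln s+O(1). \tag{29}$$

The total coefficient of $1/s$ was found in Section III. Since $\mathcal A^2=\tau_Hn^I_E$, we obtain

$$\boxed{S_E(0,s)=\tau_H\,n^I_E\left[\frac{1+C_E(0)}s+2\ln s\right]+O(1).} \tag{30}$$

Equivalently, the time-dependent contrast $\mathcal C_E(t)=n_E(0,t)/n_E^I-1$ satisfies

$$\int_0^\infty dt\,e^{-t/t_0}\,\big[\mathcal C_E(t)-C_E(0)\big]=-2\tau_H\ln\frac{t_0}{\tau_H}+O(1),\qquad t_0\to\infty . \tag{31}$$

This is the Laplace form of the law

$$\mathcal C_E(t)\simeq C_E(0)-\frac{2\tau_H}t . \tag{32}$$

Equations (30) and (31) are the precise statements. We have not bounded the remainder pointwise in time.

### B. Plane waves and $\delta$-correlated potentials

To integrate Eq. (30) over $E$, we need an integrable remainder. The third term of Eq. (11) integrates to zero at every $s$, by the analyticity argument of Section III D. In the other terms, each of the two sources carries a factor $1/|\lambda|$ in all the estimates used above, for the following reasons.

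- On the lattice, the Hardy–Copson inequality gives $|\mathrm{Im}[g^*,M_\pm g]|\le4\,\mathrm{Re}[g^*,(M_\pm+\lambda)g]$. This improves the stability bound to $\|(M_\pm+\lambda)^{-1}\|=O(1/|\lambda|)$.
- In the continuum, $\chi-\mathcal R/\lambda=\lambda^{-1}(\mathcal M+\lambda)^{-1}w\partial_w\mathcal R$. The kernel of $(\mathcal M+\lambda)^{-1}$ is bounded in modulus by that of $(\mathcal M+r/2)^{-1}$. The $w\partial_w$ derivatives obey the same equation with lower-order sources, so the bound applies to them too.

The remainder is therefore $O(1/|\lambda|^2)$. Equation (31) thus holds for the plane-wave contrast as well, with $C_E(0)$ replaced by $C_{\rm pw}$.

The decoupling of eigenfunctions from eigenvalues assumed by LGM therefore gives the correct tail, even where the Gaussian picture of the eigenfunctions fails. Only the plateau has to be changed. For $\delta$-correlated disorder on shell,

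$$\mathcal C_0(t)\simeq0.424-\frac{2\tau_H}{t}.$$

The tail is additive and does not scale with the plateau. In this model the contrast cannot be written as its final value times an $r$-independent function of $t/\tau_H$, a product form used for the kicked rotor in Ref. [4]. In the example above the relative deficit is about $4.7\,\tau_H/t$, so saturation takes more than twice as long as that form would suggest.

## V. CONCLUSION

We have solved the CFS problem in a weak 1D random potential without assuming $\xi\gg\ell_s$. The stationary line shape is given by Eq. (21). It reduces to Gogolin's correlator at large $\xi/\ell_s$ and accounts for the two reduced contrasts measured numerically in Ref. [6]. For a plane wave, a peak of twice the background is reached only in the limit $\xi/\ell_s\to\infty$. The coefficient of the $1/t$ tail is the same for every ratio. A measurement of the tail therefore gives $\tau_H$, while the plateau independently gives $\xi/\ell_s$.

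Our results do not cover strong disorder, $k_0\ell_s\sim1$, where Eq. (1) no longer applies. We also leave open the full distribution of the momentum-space intensity at finite $\xi/\ell_s$, of which Eq. (23) gives the second moment.
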